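\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{On the limits of intrinsic charm coalescence in $\Lambda_c$ production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how large a $\Lambda_c^+-\Lambda_c^-$ asymmetry intrinsic charm can generate when its wave function is left free. For any Fock state, weighted by any function of its invariant mass, we prove an inequality between the values of the coalescence spectrum at two momentum fractions. The inequality is optimal for massless light partons. It turns the measured $\Lambda_c^+$ spectrum into an upper limit on the asymmetry, without parton densities, fragmentation functions or model normalizations. With the SELEX proton spectrum, the limit at $x_F=0.2$ is $0.005$ for the five-quark state and $0.17$ when seven-parton states are added. The observed asymmetry is large.
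\end{abstract}

\section{Introduction}

How a charm quark produced in a hadronic collision becomes a hadron is not known from first principles. One of the clearest clues is the leading particle effect: charm hadrons that share valence quarks with the beam outnumber their antiparticles in the forward region. Two long-standing explanations are the coalescence of intrinsic charm ({\em IC}) Fock states~\cite{bhps,vb} and conventional recombination ({\em Rec})~\cite{dh,hm}.

The SELEX Collaboration measured both the spectrum and the asymmetry of the $\Lambda_c$ with $p$, $\Sigma^-$ and $\pi^-$ beams~\cite{selex}, and E791 measured the asymmetry with a $\pi^-$ beam~\cite{e791}. Anjos, Magnin and Herrera~\cite{amh} compared these data with the two models and found that only {\em Rec} describes spectrum and asymmetry together. Their {\em IC} curves use one wave function, the lowest Fock state and one fragmentation term. The failure they found could be due to any of these choices.

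There are many alternatives. Gutierrez and Vogt~\cite{gv} include seven-parton states, which soften the spectrum. Pumplin~\cite{pumplin} constructed families of wave functions containing an arbitrary function of the invariant mass. Hobbs, Londergan and Melnitchouk~\cite{hlm} compared a meson--baryon model with the SELEX asymmetry, and Braaten {\em et al.}~\cite{bkjm} fitted the asymmetry with perturbative heavy-quark recombination. The question remains relevant, since there is now evidence for intrinsic charm in the proton~\cite{nnpdf} and coalescence is used to interpret fixed-target data from the LHC~\cite{vogt}. To our knowledge, every {\em IC} comparison with these data has assumed a particular form of wave function.

Here we remove that assumption. Our main result, eq.~(\ref{main}), holds for any number of partons, any masses and any weight depending on the invariant mass. For the $|uudc\bar c\rangle$ state it implies that the $\Lambda_c^+$ coalescence spectrum $f$ obeys
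\begin{equation}
f(x)\le \frac{x}{1-x}\,f(1-x),\qquad x\le \tfrac12 .
\label{mirror}
\end{equation}
Every slow $\Lambda_c^+$ must therefore be accompanied by a definite yield of fast ones. Few fast baryons are observed, and this limits the asymmetry. We also treat resonance decays, mass-dependent coalescence and infinite sums of Fock states.

\section{The spectrum and the asymmetry}

Let $\sigma^\pm(x)$ denote $d\sigma/dx_F$ for $\Lambda_c^\pm$. As is usual in the {\em IC} model, we identify $x_F$ with the light-cone fraction $x$. We write $y=1-x$ and $y'=1-x'$ throughout. The asymmetry and the two-component decomposition are
\begin{equation}
A=\frac{\sigma^+-\sigma^-}{\sigma^++\sigma^-},\qquad
\sigma^+=\sigma^{Frag}+\sigma^{IC(Rec)} .
\label{two}
\end{equation}
We consider the contributions in turn.

\subsection{Fragmentation of heavy quarks}

The term $\sigma^{Frag}$ collects the $\Lambda_c^+$ baryons from independent fragmentation of charm quarks, whether perturbative or intrinsic. All we assume about it is
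\begin{equation}
0\le\sigma^{Frag}(x)\le\sigma^-(x).
\label{frag}
\end{equation}
This holds whenever fragmentation does not favor baryons over antibaryons, as in Refs.~\cite{vb,amh,gv}. Its shape and size are otherwise arbitrary. Equations~(\ref{two}) and (\ref{frag}) give
\begin{equation}
\sigma^+-\sigma^-\le\sigma^{IC}\le\sigma^+ .
\label{sandwich}
\end{equation}

\subsection{The intrinsic charm mechanism}

We take the distribution of an $n$-parton state to be
\begin{equation}
dP=\Phi\Big(\sum_{i=1}^n\frac{m_i^2}{x_i}\Big)\,
\delta\Big(1-\sum_i x_i\Big)\prod_i dx_i ,
\label{class}
\end{equation}
where $\Phi$ is {\em any non-negative, non-increasing, convex function}. We assume that it has a finite slope at threshold, and continue it linearly below threshold.

The original model~\cite{bhps}, used in Refs.~\cite{vb,amh,gv}, has $\Phi(s)\propto(s-m_h^2)^{-2}$, with $m_h$ the beam mass. One can also keep the transverse momenta and weight the invariant phase space by an arbitrary function $W(M^2)\ge0$ of the invariant mass. Integrating over the transverse momenta then gives eq.~(\ref{class}) with~\cite{pumplin}
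\begin{equation}
\Phi(s)\propto\int_s^\infty dM^2\,(M^2-s)^{n-2}\,W(M^2).
\end{equation}
This is non-increasing and convex whatever the shape of $W$.

In coalescence, a set $H$ of $p+1$ partons forms a hadron with $x=\sum_Hx_i$. The remainder $R$ has $k+1$ partons. We take $p,k\ge1$, with a massive parton in each set. For the $\Lambda_c$, $p=2$ and $k=n-4$. Define
\begin{equation}
Q_H=\sum_Hm_i^2,\qquad M_R=\sum_Rm_i,\qquad
\kappa=\max\Big\{1,\ \frac{M_R^2}{Q_H},\ \frac kp\,\frac{M_R^2}{Q_H}\Big\}.
\label{kappa}
\end{equation}

\medskip\noindent{\bf Main inequality.} {\em For every such $\Phi$, the hadron spectrum $f=dP/dx$ satisfies}
\begin{equation}
\frac{f(x)}{x^p\,y^k}\le\frac{f(x')}{x'^{\,p}\,y'^{\,k}}
\qquad\text{\em whenever}\quad x\le x'\quad\text{\em and}\quad yy'\ge\kappa\,xx' .
\label{main}
\end{equation}
{\em For $H=udc$ in $|uudc\bar c\rangle$, with a common light mass $m_q$, one may take $\kappa=1$ for all $m_q$ and $m_c$.}
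\medskip

Setting $x'=1-x$ in the last case gives eq.~(\ref{mirror}).

To prove eq.~(\ref{main}), put $x_i=x\xi_i$ in $H$ and $x_i=y\eta_i$ in $R$. Then
\begin{equation}
f(x)\propto x^py^k\,g(x),\qquad
g(x)=\Big\langle\Phi\Big(\frac ax+\frac by\Big)\Big\rangle ,
\end{equation}
where $a=\sum_Hm_i^2/\xi_i$ and $b=\sum_Rm_i^2/\eta_i$. The average is over $\xi$ and $\eta$, which are independent and uniform on their simplices. We must show that $g(x)\le g(x')$.

\paragraph{Step 1: an exchange inequality.}
Let $U,V$ be independent positive random variables with densities $p_U,p_V$ and distribution functions $G_U,G_V$. Suppose that $G_U$ vanishes wherever $G_V$ does, and that $G_U/G_V$ is non-decreasing. This is the reversed hazard rate order, and we write it $U\succeq V$. Put
\[
\gamma(t)=\langle\Phi(tU+(1-t)V)\rangle .
\]
We claim that $\gamma(t)\ge\gamma(1-t)$ for $0\le t\le1/2$. This is an instance of the known bivariate characterizations of stochastic orders~\cite{sy}; we include the short proof.

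The function
\[
D(u,v)=\Phi(tu+(1-t)v)-\Phi((1-t)u+tv)
\]
is antisymmetric. For $v<u$ the first argument of $\Phi$ is the smaller one. Since $|\Phi'|$ is non-increasing and $1-t\ge t$, we have $-\partial_vD\ge0$ there. Using $D(u,v)=-\int_v^u dw\,\partial_wD(u,w)$,
\begin{align}
\gamma(t)-\gamma(1-t)
&=\int_0^\infty\!du\int_0^u\!dv\,D(u,v)\,[p_U(u)p_V(v)-p_V(u)p_U(v)]\nonumber\\
&=\int_0^\infty\!du\int_0^u\!dw\,(-\partial_wD)\,[p_U(u)G_V(w)-p_V(u)G_U(w)].
\end{align}
The last bracket is non-negative, because for $w\le u$
\[
p_U(u)\ge p_V(u)\frac{G_U(u)}{G_V(u)}\ge p_V(u)\frac{G_U(w)}{G_V(w)} .
\]
This proves the claim.

\paragraph{Step 2: reduction to an ordering.}
Choose $U=a/(xx')$ and $V=b/(yy')$. Then
\[
\frac ax+\frac by=x'U+y'V,\qquad \frac a{x'}+\frac b{y'}=xU+yV,
\]
so $g(x)=\gamma(x')$ and $g(x')=\gamma(x)$. Since $\kappa\ge1$, the conditions in eq.~(\ref{main}) imply $x\le x'\le1-x$. The function $\gamma$ is convex. If $U\succeq V$, Step 1 therefore gives
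\[
\gamma(x')\le\max\{\gamma(x),\gamma(1-x)\}=\gamma(x),
\]
as required. The order is unchanged by a common rescaling, so it remains to show that
\begin{equation}
\lambda a\succeq b\qquad\text{for all }\lambda\ge\kappa .
\label{order}
\end{equation}

\paragraph{Step 3: the ordering for any Fock state.}
Take any $d+1$ partons, with $M=\sum m_i$ and $Q=\sum m_i^2$. Put $h(\xi)=(\sum m_i^2/\xi_i)^{-1}$. As a weighted harmonic mean, $h$ is concave on the simplex, and its maximum is $1/M^2$. The region under its graph is thus a convex body of dimension $d+1$.

Brunn's theorem~\cite{gardner} states that the $d$-th root of the volume of parallel sections of such a body is concave on its support. With $v(\tau)=\Pr(h\ge\tau)$, the function $\omega=v^{1/d}$ is therefore concave on $[0,1/M^2]$, and $\omega(0)=1$.

Moreover, $h\ge\tau$ requires $\xi_i\ge\tau m_i^2$ for all $i$. These conditions define a simplex of relative volume $(1-\tau Q)^d$, so $\omega\le1-\tau Q$. Comparing the slope of $\omega$ with its chords to the two endpoints gives
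\[
Q\le\frac{1-\omega}{\tau}\le-\omega'\le\frac{\omega}{1/M^2-\tau}
\]
almost everywhere. Dividing by $\omega$, and using $\omega\le1-\tau Q$ again on the left,
\begin{equation}
\frac{d\,Q}{1-\tau Q}\le-\frac{v'(\tau)}{v(\tau)}\le\frac{d\,M^2}{1-\tau M^2}.
\label{hazard}
\end{equation}

With $\tau=1/s$ we have $\Pr(\lambda a\le s)/\Pr(b\le s)=v_H(\lambda\tau)/v_R(\tau)$. Where the numerator is positive, $\lambda\tau Q_H<1$. By eq.~(\ref{kappa}), $\lambda Q_H\ge M_R^2$, so the denominator is positive there too. Equation~(\ref{hazard}) then gives
\[
\frac{d}{d\tau}\ln\frac{v_H(\lambda\tau)}{v_R(\tau)}
\le-\frac{p\lambda Q_H}{1-\tau\lambda Q_H}+\frac{kM_R^2}{1-\tau M_R^2}\le0 ,
\]
because also $p\lambda Q_H\ge kM_R^2$. The ratio is non-decreasing in $s$, which is eq.~(\ref{order}).

\paragraph{Step 4: the five-quark state.}
Here $R=u\bar c$. Solving a quadratic equation gives, for $s>s_+$,
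\begin{equation}
G(s)\equiv\Pr(b\le s)=\sqrt{\Big(1-\frac{s_+}s\Big)\Big(1-\frac{s_-}s\Big)},\qquad s_\pm=(m_c\pm m_q)^2 .
\label{G}
\end{equation}
The function
\begin{equation}
e(s)\equiv\frac{sG'}{G}=\frac12\Big(\frac{s_+}{s-s_+}+\frac{s_-}{s-s_-}\Big)
\label{e}
\end{equation}
is decreasing.

At fixed $\xi_d$ we have $a=\tilde b/(1-\xi_d)+m_q^2/\xi_d$, where $\tilde b$ is distributed like $b$. For $\lambda\ge1$ we can thus write $\lambda a=\alpha\tilde b+\beta$, with $\alpha\ge1$ and $\beta\ge0$. Its distribution function is $G(\tilde s)$, where $\tilde s=(s-\beta)/\alpha\le s$. Wherever this is positive,
\[
\frac{d}{ds}\ln\frac{G(\tilde s)}{G(s)}=\frac{e(\tilde s)}{s-\beta}-\frac{e(s)}{s}\ge0 .
\]
Averaging over $\xi_d$ keeps the ratio non-decreasing. Hence eq.~(\ref{order}) holds with $\kappa=1$, and the proof is complete.

\paragraph{Optimality.}
A constant $\Phi$ gives equality in eq.~(\ref{main}), so the powers of $x$ and $y$ cannot be improved. Now let the light partons be massless, with one charm quark in each set, so that $\kappa=\max\{1,k/p\}$. For any $x<x'$ with $yy'<\kappa xx'$, the inequality fails for $\Phi(s)=\max(s_0-s,0)$ with a suitable $s_0$:
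\begin{itemize}
\item If $yy'<xx'$, choose $s_0$ between $m_c^2(1/x+1/y)$ and the larger number $m_c^2(1/x'+1/y')$. Then $g(x')=0<g(x)$.
\item If $yy'<(k/p)xx'$, let $s_0\to\infty$. The tails $\Pr(a>s)\simeq pm_c^2/s$ and $\Pr(b>s)\simeq km_c^2/s$ give $g(x)=s_0-m_c^2(p/x+k/y)\ln s_0+O(1)$. Therefore
\[
g(x')-g(x)=m_c^2(x'-x)\Big(\frac p{xx'}-\frac k{yy'}\Big)\ln s_0+O(1),
\]
which is negative for large $s_0$.
\end{itemize}
For massive light partons we do not claim that $\kappa$ is the smallest possible.

\paragraph{The limit on the asymmetry.}
Let $\sigma^{IC}$ be any positive combination of $\Lambda_c^+$ spectra from states with at most $N$ partons. Each state may have its own $\Phi$, and we use the largest of their values of $\kappa$. Since $y\ge y'$, every term obeys eq.~(\ref{main}) with $p=2$ and $k=N-4$. Using both sides of eq.~(\ref{sandwich}),
\begin{equation}
1-\frac{\sigma^-(x)}{\sigma^+(x)}\le\frac{\sigma^{IC}(x)}{\sigma^+(x)}\le
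\rho\equiv\Big(\frac x{x'}\Big)^2\Big(\frac y{y'}\Big)^{N-4}\frac{\sigma^+(x')}{\sigma^+(x)}
\label{rho}
\end{equation}
for $x\le x'\le y/(y+\kappa x)$. When $\rho<1$, this means
\begin{equation}
A(x)\le\frac{\rho}{2-\rho}.
\label{Amax}
\end{equation}
Only the shape of the measured $\Lambda_c^+$ spectrum enters. The second inequality in eq.~(\ref{rho}) does not use $\sigma^-$, so it limits the {\em IC} share of the yield even when other sources of asymmetry are present.

\subsection{Extensions of the intrinsic charm mechanism}

\paragraph{Resonance decays.}
Suppose that the $\Lambda_c^+$ receives a fraction $\zeta\in[\zeta_0,1]$ of the momentum of $H$, independently of the Fock configuration. Its spectrum is $F(x)=\langle f(x/\zeta)/\zeta\rangle$. Apply eq.~(\ref{main}) at $x/\zeta$ and $x'/\zeta$. Both the condition and the resulting factor are least favorable at $\zeta=\zeta_0$, so
\begin{equation}
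F(x)\le\Big(\frac x{x'}\Big)^2\Big(\frac{\zeta_0-x}{\zeta_0-x'}\Big)^kF(x')
\label{feed}
\end{equation}
for $x\le x'<\zeta_0$ and $(\zeta_0-x)(\zeta_0-x')\ge\kappa xx'$. A parent of mass $M_*$ has $\zeta\ge M_{\Lambda_c}^2/M_*^2$. Thus $\zeta_0=0.8$ covers any admixture of $\Sigma_c(2455)$ and $\Sigma_c(2520)$.

\paragraph{Mass-dependent coalescence.}
The usual model lets any $udc$ triplet coalesce, although triplets of low invariant mass should be favored. For the five-quark state we can allow for this. Weight the invariant phase space by $W(M^2,\mu^2,s)\ge0$, where $\mu^2$ and $s$ are the squared masses of $udc$ and $u\bar c$. We require only that $W$ be non-increasing in $s$ and that $\mu^2\ge\frac43s_+$. The latter is automatic if $m_q\ge0.19\,m_c$. Then
\begin{equation}
f(x)\le\Big(\frac{1-x}{x}\Big)^{4/3}f(1-x),\qquad x\le\tfrac12 .
\label{cluster}
\end{equation}

To see this, let $K$ be the transverse momentum of the triplet. Then $M^2=\mu^2/x+s/y+K^2/(xy)$. The phase space factorizes into $dx\,d^2K/(xy)=\pi\,dx\,dM^2$ and the internal phase spaces of the two clusters. That of the pair is proportional to $G(s)\,ds$. Hence $f(x)$ is a superposition over $M^2$ and $\mu^2$, with positive $x$-independent weights, of
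\[
I(u)=\int_{s_+}^{u}ds\,G(s)\,W(M^2,\mu^2,s),\qquad u=y\Big(M^2-\frac{\mu^2}x\Big),
\]
where $I=0$ for $u\le s_+$.

Take first $W=1$, call the integral $I_1$, and put $\Delta(u)=\frac43I_1(u)-(u-\mu^2)G(u)$. Clearly $\Delta(\mu^2)\ge0$. Equation~(\ref{e}) gives $G'/G\le s_+/[u(u-s_+)]$, so for $u\ge\mu^2$
\[
\frac{\Delta'}{G}\ge\frac13-\frac{s_+(u-\frac43s_+)}{u(u-s_+)}=\frac{(u-2s_+)^2}{3u(u-s_+)}\ge0 .
\]
Thus $\Delta\ge0$. For general $W$ we have $I(u)\ge W|_{s=u}\,I_1(u)$, and therefore $\frac43I-(u-\mu^2)I'\ge W|_{s=u}\,\Delta\ge0$. It follows that $I(u)/(u-\mu^2)^{4/3}$ is non-increasing for $u>\mu^2$.

The value $u'$ of $u$ at the point $1-x$ satisfies $u-\mu^2=(y/x)(u'-\mu^2)$. If $u'\le\mu^2$, then $u\le u'$ and $I(u)\le I(u')$. Otherwise $I(u)\le(y/x)^{4/3}I(u')$. This proves eq.~(\ref{cluster}).

\paragraph{Arbitrarily many partons.}
The dependence of eq.~(\ref{rho}) on $N$ cannot be removed. The identity
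\[
(1-x)^2=\sum_{l\ge0}(l+1)\,x^2(1-x)^{l+2}
\]
builds a falling spectrum, close to the measured one, from infinitely many states with constant $\Phi$. A conclusion like that of Ref.~\cite{amh} therefore needs some restriction on the Fock content.

Soft baryons do, however, imply soft charm quarks. In the original model, with $\Phi\propto s^{-2}$ and massless light partons, the relation is exact. The weight $x_c^2x_{\bar c}^2/(x_c+x_{\bar c})^2$ is homogeneous, so we can represent
\[
x_c=\frac{zT}{S},\qquad x_\Lambda=\frac{zT+E_1+E_2}{S},\qquad S=T+\sum_{i=1}^{n-2}E_i .
\]
Here $z\sim{\rm Beta}(3,3)$, $T\sim{\rm Gamma}(4)$ and $E_i\sim{\rm Gamma}(1)$ are independent, and $S\sim{\rm Gamma}(n+2)$ is independent of the fractions. The moments of $S$ cancel in the ratio
\begin{equation}
\frac{\langle x_\Lambda^\ell\rangle}{\langle x_c^\ell\rangle}
=\frac{\langle(zT+E_1+E_2)^\ell\rangle}{\langle(zT)^\ell\rangle},
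\end{equation}
which is thus the same for all $n$. From $\langle zT\rangle=2$ and $\langle(zT)^2\rangle=40/7$, it equals $2$ for $\ell=1$ and $69/20$ for $\ell=2$.

Let $\bar x=\langle x^2\rangle/\langle x\rangle$. A single state has $\bar x_c=20/[7(n+3)]$ and $\bar x_\Lambda=\frac{69}{40}\bar x_c$. Now sum over states with arbitrary probabilities, and suppose that the net baryon yield per state does not increase with $n$. The baryon excess then gives at least as much relative weight to small $n$ as the charm density does. By Chebyshev's sum inequality,
\begin{equation}
\bar x_c\le\tfrac{40}{69}\,\bar x_{\rm excess}.
\label{tower}
\end{equation}

\paragraph{Pion beams.}
The absence of a $\pi^-$ asymmetry noted in Refs.~\cite{vb,amh} extends to all Fock states by a standard symmetry argument. $G$ parity maps the $\pi^-$ to itself and exchanges the isoscalars $\Lambda_c^+$ and $\Lambda_c^-$. If the break-up and the hadronization respect isospin and charge conjugation on the beam side, then $\sigma^+=\sigma^-$.

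\subsection{The recombination mechanism}

In the {\em Rec} model of Ref.~\cite{amh}, the recombination function is proportional to $x_1x_2x_3\,\delta(x-x_1-x_2-x_3)/x^2$. Setting $x_i=x\xi_i$ reduces its spectrum to
\begin{equation}
\sigma^{Rec}(x)\propto(1-x)^{-0.1}\,
\big\langle x_1u(x_1)\;x_2d(x_2)\;x_3c(x_3)\big\rangle_\xi .
\end{equation}
This is an average of momentum densities, with no phase-space factor $x^2$. It can fall with $x$ where eq.~(\ref{main}) forces the {\em IC} spectrum to rise, so our limits do not apply to it. Heavy-quark recombination~\cite{bkjm} and string models~\cite{pisk} also lie outside the class~(\ref{class}).

The $G$-parity argument does apply to recombination among the partons of the pion. The asymmetry $0.123\pm0.037\pm0.016$ found by E791 for $x_F>0$~\cite{e791} must therefore involve the target, and does not by itself separate the two beam mechanisms. In Ref.~\cite{amh} the target enters through a fitted suppression factor.

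\subsection{Comparison with the data}

For 540 GeV/$c$ protons, SELEX finds $\sigma^+\propto(1-x_F)^\nu$ with $\nu=2.33\pm0.30$ on $0.15<x_F<0.85$~\cite{selex}. For the five-quark state, eq.~(\ref{rho}) with $x'=1-x$ becomes
\begin{equation}
\rho=\Big(\frac{x}{1-x}\Big)^{1+\nu}.
\end{equation}
Table~\ref{tab} evaluates eq.~(\ref{Amax}) in this and the other cases. For $N>5$ we use $x'=\min\{y/(y+\kappa x),\,2/(N-2-\nu)\}$ with the central value of $\nu$.

The row with constituent masses uses those of Ref.~\cite{gv}: $m_c=1.8$, $m_q=0.45$ and $m_s=0.71$ GeV. The largest $\kappa$ comes from $|uudc\bar cs\bar s\rangle$, so this row covers all the proton states used there.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccccc}
\hline
 & & $x'$ at & $A(0.2)$ & $A(0.2)$ & $A(0.25)$\\
Class of models & $\kappa$ & $x=0.2$ & $\nu=2.33$ & $\nu=2.03$ & $\nu=2.33$\\
\hline
$N=5$, any masses & 1 & 0.80 & 0.005 & 0.008 & 0.014\\
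$N=5$, eq.~(\ref{feed}), $\zeta_0=0.8$ & 1 & 0.60 & 0.035 & 0.043 & 0.075\\
$N=5$, eq.~(\ref{cluster}) & -- & 0.80 & 0.15 & 0.24 & 0.21\\
$N=7$, massless light partons & 1.5 & 0.73 & 0.085 & 0.13 & 0.14\\
$N=7$, constituent masses & 5.55 & 0.42 & 0.17 & 0.19 & 0.39\\
$N=9$, massless light partons & 2.5 & 0.43 & 0.37 & 0.43 & 0.55\\
\hline
\end{tabular}
\caption{Upper limits on the $\Lambda_c$ asymmetry with a proton beam, rounded up. The value $\nu=2.03$ is one standard deviation below the fit.}
\label{tab}
\end{table}

For $N=5$, the $\Lambda_c^-$ yield must be at least $94\%$ of the $\Lambda_c^+$ yield throughout $0.15\le x_F\le0.3$. For $N=7$ with constituent masses, it must be at least $71\%$ at $x_F=0.2$. SELEX instead reports a very strong baryon excess for $x_F\ge0.2$, with a proton asymmetry that approaches unity already at small $x_F$. Reaching even $A(0.2)=0.5$ requires states with at least eight partons for constituent masses, and at least ten for massless light partons. SELEX presents its asymmetries as a plot, and we assign no statistical significance to this comparison.

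The five-quark limit has a wide margin. It uses the fit at $x'=0.8$, where there are few events, but choosing $x'=0.5$ still gives $A(0.2)\le0.045$. One may also multiply the distribution~(\ref{class}) by an arbitrary function with values between $1$ and $C$, to represent spin effects for example. This multiplies $\rho$ by at most $C$, and $A(0.2)=0.5$ would need $C\ge67$.

The $\Sigma^-$ beam allows a weaker test that uses tabulated numbers only. The fitted exponents are $2.45\pm0.18$ for $\Lambda_c^+$ and $6.8\pm1.1$ for $\Lambda_c^-$, and both fits start at $x_F=0.125$~\cite{selex}. For $N=7$ and massless light partons, eq.~(\ref{rho}) with $x'=2/3$ gives $\sigma^-/\sigma^+\ge0.78$ at $x_F=0.25$. Since this ratio is at most one at $x_F=0.125$, the exponents may differ by at most $1.61$. They differ by $4.35\pm1.11$, which is $2.5$ standard deviations more. With constituent masses this particular test is not significant.

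Finally, consider an unlimited sum of Fock states. An excess proportional to $(1-x)^{2.33}$ for all $x>0.2$, and non-negative below, has $\bar x_{\rm excess}\le0.441$. Equation~(\ref{tower}) then requires $\bar x_c\le0.26$. The five-quark state has $\bar x_c=5/14\simeq0.36$, and the momentum density extracted in Ref.~\cite{nnpdf} peaks near $x=0.4$. Intrinsic charm that explained the excess in this way would be softer than either.

\section{Conclusions}

The difficulty of describing both the $\Lambda_c$ spectrum and its asymmetry with intrinsic charm, found in Ref.~\cite{amh} for one model, follows from a general inequality. It holds for every weight that depends only on the invariant mass of the Fock state, and for every fragmentation term that does not favor baryons. It is optimal for massless light partons.

With the SELEX proton spectrum, five-quark coalescence supplies at most about $1\%$ of the $\Lambda_c^+$ yield at $x_F=0.2$. Resonance decays, mass-dependent coalescence and seven-parton states each raise the limit, but each leaves the asymmetry there below $0.25$. Much larger Fock states evade the limit. In the original model they do so only by making the charm distribution itself soft.

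These results do not exclude intrinsic charm in the proton, or a contribution from it at large $x_F$. They do not cover meson--baryon models with spin-dependent vertices~\cite{hlm}, and they do not select among the recombination and string models. They show that a large asymmetry near $x_F=0.2$ must come mainly from a source other than coalescence in the low Fock states considered here.

\end{document}
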